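# Perverse schobers as Maurer–Cartan elements: the Algebra of the Infrared with winding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapranov, Soibelman and Soukhanov attach to a perverse schober on $\mathbb C$ with sufficiently generic singularities an $L_\infty$-algebra $\mathfrak g$ spanned by convex polygons. We remove all genericity assumptions and extend $\mathfrak g$ to an $L_\infty$-algebra $\widehat{\mathfrak g}$ spanned by convex polygons of all winding numbers. Its Maurer–Cartan elements, up to gauge equivalence, classify the schobers that have given rectilinear transport data and are generated by their vanishing cycles. We also determine which Maurer–Cartan elements of $\mathfrak g$ come from schobers.

## 0. Introduction

**A. The goal of the paper.** Let $A=\{w_1,\dots,w_N\}\subset\mathbb C$. A perverse schober with singularities in $A$ is represented by spherical functors $a_i:\Phi_i\to\Psi$. Following Gaiotto–Moore–Witten [GMW], the paper [KSS] builds two objects from its transport functors along straight segments. One is the infrared monad $\mathsf R$, spanned by convex paths. The other is an $L_\infty$-algebra $\mathfrak g$, spanned by convex polygons, with an $L_\infty$-morphism to the deformation complex of $\mathsf R$ [KSS, Theorems 5.3.11 and 5.4.9].

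These theorems require exceptionally general position, which excludes collinear triples and the exceptional walls. They also concern only the Fukaya–Seidel monad, which does not determine $\Psi$. We remove the first restriction and extend the formalism until it recovers the schober.

**B. Polygons with winding.** The *rectilinear datum* of a schober records the transport along every line through at least two points of $A$ (Definition 1.2.2). If no three points are collinear, it consists of the categories $\Phi_i$, their monodromies, the rectilinear transports $M_{ij}$, and the dualities between $M_{ij}$ and $M_{ji}$.

A *convex polygon of winding number $k$* is a closed polygonal path with vertices in $A$, together with determinations
$$0<\theta_1<\dots<\theta_n<2\pi k$$
of the arguments of its successive edges. A single point, with $n=0$, is allowed. For $k=1$ we keep only polygons with nonempty interior. Given a rectilinear datum, each polygon $Q$ has a complex of intertwiners $\mathbb I(Q)$, defined in (3.2.1). Let $\mathfrak g_k$ be their sum over the polygons of winding number $k$.

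The datum also gives the monad $\mathsf R$ and a square-zero extension $\widehat{\mathsf R}$ of it. Their Hochschild complexes are graded by area and winding. We denote the positive parts by $C$ and $\widehat C$ (§3.1). Call a schober *minimal* if the images of the $a_i$ split-generate $\Psi$.

**Theorem 0.1.** *Let $A\subset\mathbb C$ be any finite set and $\mathbf d$ any rectilinear datum.*

*(a) The complex $\mathfrak g=\mathfrak g_1$ is a nilpotent $L_\infty$-algebra with a finite order $L_\infty$-quasi-isomorphism $\eta:\mathfrak g\to C$. Under the assumptions of [KSS, Theorem 5.4.9], it is isomorphic to the algebra constructed there.*

*(b) The space*
$$\widehat{\mathfrak g}=\prod_{k\ge1}\bigl(\mathfrak g_k\oplus\mathfrak g_k[-1]\bigr)$$
*is a complete $L_\infty$-algebra, graded by $k-1$, with an $L_\infty$-quasi-isomorphism to $\widehat C$. Its differential is $(x,y)\mapsto(dx,\ x-\varrho x-dy)$, where $d$ is a differential on $\mathfrak g_k$ and $\varrho$ is a quasi-isomorphism of $(\mathfrak g_k,d)$ with itself.*

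*(c) Sending $\beta$ to the category $\Psi$ of perfect modules over the deformation $\widehat{\mathsf R}(\beta)$ gives a bijection*
$$\operatorname{MC}(\widehat{\mathfrak g})/\text{gauge}\ \xrightarrow{\ \sim\ }\ \{\text{minimal schobers with rectilinear datum }\mathbf d\}/\text{equivalence}.$$

*(d) There is an $L_\infty$-morphism $\widehat{\mathfrak g}\to\mathfrak g$ taking the class of a schober to a class that deforms $\mathsf R$ into its Fukaya–Seidel monad. The classes so obtained are exactly the fixed points of a monodromy map $\sigma$ on $\operatorname{MC}(\mathfrak g)/\text{gauge}$.*

In particular, every rectilinear datum comes from a schober. Minimality cannot be dropped, since adding a constant schober changes no transport functor. Every schober contains a minimal one with the same transports. In §3.3 we show that no bound on the winding number suffices in (c), and that $\sigma$ can be nontrivial.

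**C. Relation to earlier work.** For generic configurations, the quasi-isomorphism in (a) is the analog of the Universality Theorem of Kapranov–Kontsevich–Soibelman [KKS]; see also the survey [KS]. The recent constructions of Li [Li1, Li2] likewise assume some genericity. Part (c) is a categorical counterpart of the description of perverse sheaves in [GMV] and [KSS, Proposition 2.1.7].

Spherical monads were characterized by Christ [Ch] and, for several singularities, by Okitani [Ok], who identifies them with schobers modulo constant ones. Section 1.1 is a version of these results and of Okitani's localized schobers. Square-zero extensions by invertible bimodules appear in work of Segal [Seg], and their deformations are Seidel's noncommutative divisors [Sei]. We also use the standard resolution of a monomial algebra [Ba] and the method of filtered models [HS].

We fix a direction $\zeta$ throughout. For this direction, (d) includes the existence of the deformation predicted in [KSS, Conjecture 5.5.1(2)]. We do not compare different directions, since our subject is the converse passage from infrared data to schobers. Our brackets are obtained by homotopy transfer, and we give no polytope formula for them.

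**D. Overview of the paper.** Chapter 1 translates schobers into monads. Chapter 2 constructs a canonical filtration by area and identifies its associated graded with the rectilinear datum. Chapter 3 deduces the classification and computes the deformation complexes by polygons. Appendix A collects conventions on filtrations and cell attachments.

## 1. Review of schobers on $\mathbb C$ in terms of monads

### 1.1. The full monad of a schober

**A. Setup and definitions.** The ground field $\mathbf k$ has characteristic $0$. Choose a direction $\zeta$ parallel to no segment $[w_i,w_j]$. After a rotation, $\zeta=1$ and $\operatorname{Im}w_1<\dots<\operatorname{Im}w_N$. We use the spider of horizontal rays going to the left.

As in [KSS, §3.1], a schober is then a family of spherical functors $a_i:\Phi_i\to\Psi$ between small pre-triangulated dg-categories. We take these to be idempotent complete. We fix the $\Phi_i$ and autoequivalences $\tau_i$ of them. All schobers come with identifications $\operatorname{Cone}(\mathrm{Id}\to a_i^*a_i)\simeq\tau_i$.

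Let $\mathcal C$ be the monoidal $\infty$-category of matrices $X=(X_{ij})$ of derived $(\Phi_i,\Phi_j)$-bimodules. We regard $X_{ij}$ as a functor from $\Phi_i$ to $\Phi_j$, after ind-completion. **Products in $\mathcal C$ are written in the order of travel:** $X_{ij}Y_{jk}$ means first $X_{ij}$, then $Y_{jk}$. Let $\tau$ be the diagonal matrix $(\tau_i)$.

An object is *rigid* if it has iterated left and right adjoints of all orders. Rigid objects are closed under cones and products. A pairing $X_{ij}X_{ji}\to\tau_i$ is *perfect* if composing with $\tau_i^{-1}$ makes it the counit of an adjunction.

A *monad* is a unital algebra in $\mathcal C$. It is *unitriangular* if its entries vanish for $i>j$ and its unit is an equivalence on the diagonal. The inclusion of unitriangular monads has a right adjoint $\mathsf B\mapsto\mathsf M_{\mathsf B}$, which keeps the entries with $i<j$. Put
$$\mathsf P_{\mathsf B}=\operatorname{Cone}(\mathsf M_{\mathsf B}\to\mathsf B).$$
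A schober has the *full monad* $\mathsf B_{ij}=a_j^*\circ a_i$, and $\mathsf M_{\mathsf B}$ is its Fukaya–Seidel monad.

**B. Localized schobers.**

**Definition 1.1.1.** A *localized schober* consists of a unitriangular monad $\mathsf M$, an $\mathsf M$-bimodule $\mathsf P$ with $\mathsf P_{ij}=0$ for $i<j$, and identifications $\mathsf P_{ii}\simeq\tau_i$. We require the actions
$$\mathsf M_{ij}\mathsf P_{ji}\to\tau_i,\qquad \mathsf P_{ji}\mathsf M_{ij}\to\tau_j\qquad(i<j)$$
to be perfect. In particular, $\mathsf M$ and $\mathsf P$ are rigid.

**Proposition 1.1.2** (cf. [Ch, Ok]). *Minimal schobers are equivalent to monads $\mathsf B$, with identifications $(\mathsf P_{\mathsf B})_{ii}\simeq\tau_i$, for which $(\mathsf M_{\mathsf B},\mathsf P_{\mathsf B})$ is a localized schober.*

*Proof:* By Morita theory, monads correspond to families $a_i:\Phi_i\to\Psi$ whose images split-generate $\Psi$. Here $\Psi$ consists of perfect $\mathsf B$-modules and $a_i$ is the free module functor. The map $a_i^*a_i\to\tau_i$ gives
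$$\operatorname{Hom}(Y,a_ix)\longrightarrow\operatorname{Hom}(a_i^*Y,\tau_ix).\tag{1.1.3}$$
Testing on $Y=a_jy$ shows that (1.1.3) is always an equivalence if and only if the pairings $\mathsf B_{ij}\mathsf B_{ji}\to\tau_i$ are perfect for all $j$.

For $j=i$ this is automatic. The triangle $\mathrm{Id}\to\mathsf B_{ii}\to\tau_i$ filters both sides in two steps. The induced maps are the identity of $\operatorname{Hom}(y,\tau_ix)$ and the equivalence $\operatorname{Hom}(y,x)\to\operatorname{Hom}(\tau_iy,\tau_ix)$.

If all the pairings are perfect, then $\mathsf B$ is rigid. So $a_i^*$ takes values in $\Phi_i$, and (1.1.3) provides the left adjoint ${}^*a_i=\tau_i^{-1}\circ a_i^*$. Whenever ${}^*a_i$ exists, (1.1.3) is an equivalence exactly when the canonical map $a_i^*\to\tau_i\circ{}^*a_i$ is one. By [AL, Theorem 5.1], this condition together with invertibility of $\tau_i$ is equivalent to $a_i$ being spherical. ∎

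### 1.2. Monodromy and rectilinear data

**A. The double dual.** For rigid $X$, let $DX=\tau X^\vee$ represent the functor $Z\mapsto\operatorname{Map}(ZX,\tau)$. On the homotopy category of rigid objects, $D^2X=\tau X^{\vee\vee}\tau^{-1}$ is a monoidal autoequivalence.

Let $\mathsf M$ be a rigid unitriangular monad. Then $D\mathsf M$ is the cofree right module on $\tau$:
$$\operatorname{Map}_{\mathsf M}(Y,D\mathsf M)=\operatorname{Map}(Y,\tau).$$
Put $\sigma\mathsf M=\operatorname{End}_{\mathsf M}(D\mathsf M)$, an algebra in $\mathcal C$. Cofreeness identifies its underlying object with $D^2\mathsf M$. In the homotopy category it acts on $D\mathsf M$ by the comultiplication of $\mathsf M^\vee$ followed by evaluation. Its product there is therefore $D^2$ of the product of $\mathsf M$.

**Lemma 1.2.1.** *A localized schober is the same as a rigid unitriangular monad $\mathsf M$ with an equivalence of monads $\nu:\mathsf M\to\sigma\mathsf M$. The same holds for filtered and for graded objects, with $\tau$ in weight $0$.*

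*Proof:* The projection $\mathsf P\to\tau$ gives a map of right modules $\mathsf P\to D\mathsf M$. It is an equivalence exactly when the second family of pairings in Definition 1.1.1 is perfect. A commuting left action is then a monad map $\nu:\mathsf M\to\sigma\mathsf M$. This map is an equivalence exactly when the first family is perfect. ∎

**B. Restriction to lines.** From now on, a *line* is a real line $L$ containing at least two points of $A$. Put $S_L=\{i:w_i\in L\}$.

**Definition 1.2.2.** A *rectilinear datum* $\mathbf d$ is a family of localized schobers $(\mathsf M^L,\mathsf P^L)$ on $(\Phi_i,\tau_i)_{i\in S_L}$, one for each line $L$.

Given a schober $\mathfrak S$, restrict it to a narrow strip around $L$, with the spider going to the left border of the strip. Let $\mathbf d_L(\mathfrak S)$ be the localized schober of this restriction. A *schober with datum $\mathbf d$* is a schober together with equivalences $\mathbf d_L(\mathfrak S)\simeq(\mathsf M^L,\mathsf P^L)$.

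For $i<j$ on $L$ we write $M_{ij}=\mathsf M^L_{ij}$ and $M_{ji}=\mathsf P^L_{ji}$. For a schober these are the transports along $[w_i,w_j]$, pushed into the left half-plane at any intermediate points.

## 2. Rectilinear point of view and the area filtration

### 2.1. Convex paths and the infrared monad

**A. Area.** A *path* is a sequence $\gamma=(i_0<\dots<i_n)$ with $n\ge0$, drawn with straight edges. It is *convex* if it turns strictly right at each intermediate vertex. It is *concave* if it never turns right, and *straight* if it never turns.

Put $c_{ij}=-\int_{[w_i,w_j]}x\,dy$, and let $c(\gamma)$ be the sum over the edges of $\gamma$. If $\gamma$ goes from $i$ to $j$, then $c(\gamma)-c_{ij}$ is the signed area between $\gamma$ and its chord. Hence:

**(2.1.1)** *If $\gamma$ lies weakly to the left of its chord, then $c(\gamma)\ge c_{ij}$. If it lies weakly to the right, then $c(\gamma)\le c_{ij}$. In both cases equality holds exactly when $\gamma$ is straight.*

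Convex paths lie to the left of their chords and concave paths lie to the right. The conditions (2.1.1) form a finite system of homogeneous rational linear equations and strict inequalities in the $c_{ij}=-c_{ji}$. We replace $c$ by an integer solution.

**B. The monad $\mathsf R$.** Let $(\mathsf M^L)$ be unitriangular monads on the sets $S_L$. Choose dg-models with cofibrant entries $M_{ij}$ for $i<j$. Put
$$M(\gamma)=M_{i_0i_1}\cdots M_{i_{n-1}i_n},\qquad \mathsf R=\bigoplus_{\gamma\text{ convex}}M(\gamma).$$
The product of two summands depends on the junction of their paths. At a right turn it is concatenation, and at a left turn it is zero. At a straight junction we multiply the two adjacent edges in $\mathsf M^L$. This is associative because merging edges preserves their direction. Giving $M(\gamma)$ the weight $c(\gamma)$ makes $\mathsf R$ a graded monad. In linearly general position it is the monad of [KSS, §4.3].

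Write $\mathsf R=1\oplus\overline{\mathsf R}$ and $\operatorname{Bar}\mathsf R=\bigoplus_{n\ge0}(\overline{\mathsf R}[1])^n$. Consider the words whose letters are single edges forming a concave path. They span a sub-dg-coalgebra $\mathsf E\subset\operatorname{Bar}\mathsf R$.

**Lemma 2.1.2.** *The inclusion $\mathsf E\to\operatorname{Bar}\mathsf R$ is a homotopy equivalence of bimodules.*

*Proof:* A summand of $\operatorname{Bar}\mathsf R$ is a path with bars at some intermediate vertices. The bar is optional at right turns and compulsory elsewhere. Filter by the number of edges. In the associated graded, the bar differential only erases optional bars. A path with $r$ right turns thus contributes a shift of $M(\gamma)\otimes(\mathbf k\xrightarrow{1}\mathbf k)^{\otimes r}$, which is acyclic for $r>0$. So the inclusion is a quasi-isomorphism. Apart from the common summand $1$, both sides are cofibrant. ∎

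### 2.2. Convex monads

A $\mathbb Z$-filtered or $\mathbb Z$-graded matrix $X$ *has weights $\ge c$* if $\operatorname{gr}^aX_{ij}=0$ for $a<c_{ij}$. The other inequalities are understood in the same way. For a unitriangular monad $\mathsf G$, let $V(\mathsf G)$ be its derived indecomposables, so that $\operatorname{Bar}\mathsf G=1\oplus V(\mathsf G)[1]$.

**Definition 2.2.1.** A filtered or graded unitriangular monad $\mathsf G$ is *convex* if $\mathsf G$ has weights $\ge c$ and $V(\mathsf G)$ has weights $\le c$.

A filtered monad is convex exactly when its associated graded is. The monad $\mathsf R$ is convex by (2.1.1) and Lemma 2.1.2.

**Proposition 2.2.2.** *The functor $u$ forgetting the filtration is an equivalence from convex filtered monads to unitriangular monads.*

*Proof:* If $E$ has weights $\le c$ and $Y$ has weights $\ge c$, then
$$\operatorname{Map}(E,Y)\simeq\operatorname{Map}(uE,uY).$$
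Indeed, it suffices to take $E=X_{ij}\langle a\rangle$ with $a\le c_{ij}$, and then $F^aY_{ij}=uY_{ij}$. By Lemma A.1, a convex monad is built by attaching cells of weights $\le c$. Induction over the cells shows that $u$ is fully faithful.

Now let $\mathsf M$ be unitriangular. We construct filtered monads $\mathsf G^d$ with maps $u\mathsf G^d\to\mathsf M$ that are equivalences for $j-i\le d$. Start with $\mathsf G^0=1$. For $j-i=d$, define a filtered object $Y_{ij}$ by
$$F^aY_{ij}=\begin{cases}F^a\mathsf G^{d-1}_{ij},&a>c_{ij},\\ \mathsf M_{ij},&a\le c_{ij}.\end{cases}$$
It has weights $\ge c_{ij}$, and $E_{ij}=\operatorname{Cone}(\mathsf G^{d-1}_{ij}\to Y_{ij})$ has weights $\le c_{ij}$.

Obtain $\mathsf G^d$ by attaching cells along the maps $E_{ij}[-1]\to\mathsf G^{d-1}_{ij}$. These maps are canonically null in $\mathsf M_{ij}=uY_{ij}$, so the map to $\mathsf M$ extends. The entries with $j-i<d$ are unchanged, and those with $j-i=d$ become $Y_{ij}$. Thus $\mathsf G^{N-1}$ is a convex lift of $\mathsf M$. ∎

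The construction uses only cones and products. So the graded pieces are rigid if $\mathsf M$ is.

For a graded matrix $X$, put $\lambda_LX=(X_{ij}^{c_{ij}})_{i,j\in S_L}$. The function $c$ is additive on $S_L$. Therefore placing the $(i,j)$ entry in weight $c_{ij}$ preserves products, and the right adjoint $\lambda_L$ of this operation takes monads to monads and bimodules to bimodules. Write $\lambda=(\lambda_L)$.

**Proposition 2.2.3.** *The functor $\lambda$ is an equivalence from convex graded monads to families $(\mathsf M^L)$. Its inverse sends a family to $\mathsf R$. A graded unitriangular monad $\mathsf G$ of weights $\ge c$ is convex if and only if multiplication gives an equivalence*
$$\bigoplus_{\gamma\text{ convex}}(\lambda\mathsf G)(\gamma)\longrightarrow\mathsf G.\tag{2.2.4}$$

*Proof:* Let $\mathsf F$ be the coproduct of the $\mathsf M^L$, each placed in weights $c$. Under Lemma 2.1.2, the map $V(\mathsf F)\to V(\mathsf R)$ is the inclusion of the straight paths among the concave ones. By (2.1.1) and Lemma A.1, $\mathsf R$ is obtained from $\mathsf F$ by attaching cells of weights $<c$. Such cells have zero mapping complexes to any graded $\mathsf G$ of weights $\ge c$. Hence
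$$\operatorname{Map}(\mathsf R,\mathsf G)\simeq\operatorname{Map}(\mathsf F,\mathsf G)\simeq\prod_L\operatorname{Map}(\mathsf M^L,\lambda_L\mathsf G).$$
So the construction $\mathsf R$ is left adjoint to $\lambda$ on monads of weights $\ge c$. The unit is an equivalence, and the counit is (2.2.4).

It remains to show that the counit is an equivalence when $\mathsf G$ is convex. Suppose this is known for $j-i<d$. For $j-i=d$, its cone equals the cone of the induced map on $V$, by Lemma A.1. This cone therefore has weights both $\ge c$ and $\le c$. It vanishes in weight $c$, because $\lambda$ takes the counit to an equivalence. ∎

Call a filtered or graded localized schober *convex* if its monad is convex.

**Corollary 2.2.5.** *The functor $u$ identifies convex filtered localized schobers with localized schobers. The functor $\lambda$ identifies convex graded localized schobers with rectilinear data.*

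*Proof:* The operation $\sigma$ commutes with the monoidal functors $u$ and $\operatorname{gr}$. Since $(DX)^a=D(X^{-a})$, we also have $\lambda_LD\mathsf G\simeq D\lambda_L\mathsf G$ as right modules. The resulting monad map $\lambda_L\sigma\mathsf G\to\sigma\lambda_L\mathsf G$ is an equivalence.

Moreover, $\sigma$ preserves convexity. Indeed, $D^2$ preserves weights, and in the homotopy category the map (2.2.4) for $\sigma\mathsf G$ is $D^2$ of that for $\mathsf G$. By Propositions 2.2.2 and 2.2.3, both a monad and its equivalence $\nu$ from Lemma 1.2.1 have contractible spaces of convex lifts. ∎

### 2.3. Comparison with rectilinear transport

**Proposition 2.3.1.** *Let $(\mathsf M,\mathsf P)$ be the localized schober of a minimal schober $\mathfrak S$, with its convex filtration. Then $\lambda_L\operatorname{gr}(\mathsf M,\mathsf P)\simeq\mathbf d_L(\mathfrak S)$, naturally in $\mathfrak S$.*

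*Proof:* Put $S=S_L$, and let $U$ index the points strictly to the left of $L$. For a right $\mathsf M$-module $Y$, put
$$\mathbb L_jY=\operatorname{Cone}(Y_{\bullet j}\mathsf M_{j\bullet}\to Y).$$
This kills the $j$th column of $Y$ and preserves the earlier ones. For $i\in S$, obtain $X_i$ from the row $\mathsf M_{i\bullet}$ by applying the $\mathbb L_j$ with $j\in U$ and $j>i$, in increasing order. Then $X_i$ vanishes in all columns from $U$. The fiber of $\mathsf M_{i\bullet}\to X_i$ is an iterated extension of shifts of
$$\mathsf M_{ij_1}\cdots\mathsf M_{j_{p-1}j_p}\mathsf M_{j_p\bullet},\qquad i<j_1<\dots<j_p,\quad j_r\in U,\quad p\ge1.\tag{2.3.2}$$
Thus $X=\bigoplus_{i\in S}X_i$ is the reflection of $x=\bigoplus_{i\in S}\mathsf M_{i\bullet}$ into the modules vanishing on $U$. In particular, it is functorial in $x$.

Since $\mathsf P_{lj}=0$ for $l<j$, induction from $\mathsf M$ to $\mathsf B$ turns each of our applications of $\mathbb L_j$ into the twist $T_j=\operatorname{Cone}(a_ja_j^*\to\mathrm{Id})$. Therefore $X_i\otimes_{\mathsf M}\mathsf B$ is $a_i$ followed by the counterclockwise monodromies around the points of $U$ above $w_i$. This is the spherical functor at $w_i$, transported upward along the left border of the strip.

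The full monad of the strip is thus $\operatorname{End}_{\mathsf B}(X\otimes_{\mathsf M}\mathsf B)$. It receives a map from $\mathsf M'$ with cone $\mathsf P'$, where
$$\mathsf M'=\operatorname{End}_{\mathsf M}(X),\qquad \mathsf P'=\operatorname{Hom}_{\mathsf M}(X,X\otimes_{\mathsf M}\mathsf P).$$
The reflection property gives $\mathsf M'_{ik}=X_{ik}$ and a monad map $\varphi:\mathsf M|_S\to\mathsf M'$.

By cofreeness, $\operatorname{Hom}_{\mathsf M}(X,\mathsf P_{j\bullet})=D(X_{\bullet j})$, which vanishes for $j\in U$. Together with (2.3.2), this gives
$$\mathsf P'\simeq\operatorname{Hom}_{\mathsf M}(X,x\otimes_{\mathsf M}\mathsf P)=D\mathsf M'.$$
Restriction along $x\to X$ is a map of $\mathsf M|_S$-bimodules $\psi:\mathsf P'\to\mathsf P|_S$, with underlying map $D\varphi$. Since $\mathsf M'$ is unitriangular and $\mathsf P'$ is lower triangular, $(\mathsf M',\mathsf P')=\mathbf d_L(\mathfrak S)$.

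Now perform these constructions with the filtered pair $(\mathsf M,\mathsf P)$. By (2.1.1) and (2.3.2), the fiber of $\varphi$ has weights $>c$.

We claim that $\mathsf M'$ has weights $\le c$. Choose a semi-free filtered model of $\mathsf M$ whose generators have weights $\le c$. In $\mathsf M_{i\bullet}$, the words passing through $U$ form a submodule built from modules $Z\mathsf M_{j\bullet}$ with $j\in U$. The quotient vanishes on $U$, so it is $X_i$. Hence $X_{ik}$ is built from products of generators along paths avoiding $U$. For $k\in S$ these paths lie weakly to the right of their chord, and (2.1.1) proves the claim.

It follows that $\mathsf M'$ and $\mathsf P'=D\mathsf M'$ are concentrated in weights $c$. It also follows that $\lambda_L\operatorname{gr}$ takes $\varphi$ and $\psi$ to equivalences. On $S\times S$ matrices concentrated in weights $c$, the monoidal functors $u$ and $\lambda_L\operatorname{gr}$ agree. This gives the required equivalence. ∎

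## 3. The extended Algebra of the Infrared

### 3.1. Schobers as deformations

**A. The extended infrared monad.** Fix a rectilinear datum $\mathbf d$. Let $(\mathsf R,\mathsf P_0)$ be the corresponding convex graded localized schober. As an object of $\mathcal C$,
$$\mathsf P_0\simeq D\mathsf R\simeq\bigoplus_{\delta\text{ convex}}P(\delta),$$
where $P(\delta)$ is a cofibrant model of $D(M(\delta))$. Choose a dg-model of $\mathsf P_0$ built from finitely many free bimodules $\mathsf RZ\mathsf R$, with each $Z$ cofibrant and homogeneous. Such a model is obtained by induction on $j-i$.

The *extended infrared monad* is the square-zero extension
$$\widehat{\mathsf R}=\mathsf R\oplus\mathsf P_0.$$
Grade it by $\Gamma=\mathbb Z^2$, ordered lexicographically. We put $\mathsf R^a$ in weight $(0,a)$ and $\mathsf P_0^a$ in weight $(-1,a)$.

Let $\mathsf G$ be $\mathsf R$ or $\widehat{\mathsf R}$. Its normalized Hochschild complex $\operatorname{Hom}(\operatorname{Bar}\mathsf G,\mathsf G)[1]$ is a dg-Lie algebra. The product of its components of positive weight is denoted $C$ for $\mathsf R$ and $\widehat C$ for $\widehat{\mathsf R}$. Restriction to inputs in $\mathsf R$ is a dg-Lie map $\widehat C\to C$.

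A Maurer–Cartan element $\beta$ of positive weight defines a strictly unital filtered $A_\infty$-monad $\mathsf G(\beta)$ with associated graded $\mathsf G$. We straighten it to a dg-monad by the unital cobar construction. Dg-maps from the straightening are the same as strictly unital $A_\infty$-maps from $\mathsf G(\beta)$.

**Proposition 3.1.1.** *This construction identifies gauge classes of such $\beta$ with equivalence classes of pairs $(\mathsf Y,\phi)$, where $\mathsf Y$ is a $\Gamma$-filtered monad and $\phi:\mathsf G\simeq\operatorname{gr}\mathsf Y$.*

*Proof:* Represent $\mathsf Y$ by a filtered dg-monad with injective structure maps, and $\phi$ by a graded $A_\infty$-map. A *lift* is a Maurer–Cartan element $\beta$ with a filtered $A_\infty$-map $f:\mathsf G(\beta)\to\mathsf Y$ such that $\operatorname{gr}f=\phi$. We show that lifts exist and that all of them have gauge equivalent $\beta$.

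The reduced bar construction of $\mathsf G$ is a sum of cofibrant blocks $K_{ij}^a$, indexed by an entry $(i,j)$ and a weight $a=(-p,a')$. Call $Np+j-i$ the *size* of the block. Size is positive and additive, and there are finitely many blocks of each size. Order the blocks by increasing size, and then by decreasing weight. All proper subwords of words in $K=K_{ij}^a$ belong to earlier blocks. So do all words in $K_{ij}^b$ with $b>a$.

*Existence.* Suppose $\beta$ and $f$ are defined, and satisfy their equations, on the blocks before $K$. Then
$$Z=\operatorname{Cone}\bigl(f_1:F^{>a}\mathsf G(\beta)_{ij}\to F^{>a}\mathsf Y_{ij}\bigr)$$
is already defined. It is acyclic because $\phi$ is a quasi-isomorphism. Hence $\operatorname{Hom}(K,Z)$ is acyclic.

On $K$, provisionally take $\beta=0$ and let $f$ be any lift of $\phi$ to $F^a\mathsf Y$. The errors in the Maurer–Cartan equation and the morphism equation form an element of $\operatorname{Hom}(K,Z)$. The Bianchi identities express its differential through the errors on earlier blocks, so it is closed. Changing $(\beta,f)|_K$ by an element of $\operatorname{Hom}(K,Z)$ changes the error by the differential of that element. We can therefore remove the error.

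*Uniqueness.* Suppose two lifts agree before $K$. Their difference on $K$ is a cocycle in $\operatorname{Hom}(K,Z)$. Write it as the differential of a pair $(g,h)$, and extend $g$ and $h$ by zero to the other blocks. Change one lift by the gauge transformation $\exp(g)$ and by the gauge transformation $1+h$ of the twisting cochain $f$. The result is again a lift. It is unchanged before $K$, and on $K$ it changes by the differential of $(g,h)$, up to sign. So the lifts can be made to agree on $K$. Each block is affected only finitely often, so the successive transformations converge.

Finally, apply existence to the path object $\mathsf Y\otimes N^*(\Delta^1)$, where $N^*$ denotes normalized cochains. This shows that homotopic maps $\phi$ give the same class $[\beta]$. Composing with a filtered quasi-isomorphism also preserves the class. Thus $(\mathsf Y,\phi)\mapsto[\beta]$ is well defined. It is inverse to our construction, because every lift $f$ is a filtered quasi-isomorphism. ∎

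**B. The classification.**

**Theorem 3.1.2.** *The assignment $\beta\mapsto\widehat{\mathsf R}(\beta)$ identifies $\operatorname{MC}(\widehat C)/\text{gauge}$ with the equivalence classes of minimal schobers with datum $\mathbf d$.*

*Proof:* Let $\mathcal F$ be the $\infty$-groupoid of $\Gamma$-filtered monads whose associated graded is a convex graded localized schober. Its monad is placed in first weight $0$ and its bimodule in first weight $-1$.

By Appendix A, a $\Gamma$-filtration is a $\mathbb Z$-filtration together with a $\mathbb Z$-filtration on its associated graded. For an object of $\mathcal F$, the first filtration is a monad map $\mathsf M\to\mathsf B$. Here $\mathsf M$ is unitriangular and the cone vanishes for $i<j$. So this map is canonically $\mathsf M_{\mathsf B}\to\mathsf B$.

The second filtration is a convex filtration on $(\mathsf M_{\mathsf B},\mathsf P_{\mathsf B})$. By Corollary 2.2.5, the space of these is contractible. Proposition 1.1.2 now identifies $\mathcal F$ with the $\infty$-groupoid of minimal schobers.

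By Corollary 2.2.5 and Proposition 2.3.1, the functor $\operatorname{gr}$ on $\mathcal F$ corresponds to passing to the rectilinear datum. Minimal schobers with datum $\mathbf d$ therefore form the homotopy fiber of $\operatorname{gr}$ over $\widehat{\mathsf R}$. Proposition 3.1.1 computes its connected components. ∎

**C. The monodromy condition.** Propositions 2.2.2, 2.2.3 and 3.1.1 similarly identify $\operatorname{MC}(C)/\text{gauge}$ with the classes of pairs $(\mathsf M,\iota)$. Here $\mathsf M$ is a unitriangular monad with its convex filtration, and $\iota:\lambda\operatorname{gr}\mathsf M\simeq(\mathsf M^L)$. The map $\widehat C\to C$ corresponds to $\mathsf B\mapsto\mathsf M_{\mathsf B}$.

Let $\nu_{\mathbf d}$ be the family of equivalences $\mathsf M^L\simeq\sigma\mathsf M^L$ given by $\mathbf d$. Define the *monodromy* by
$$\sigma[\mathsf M,\iota]=[\sigma\mathsf M,\ \nu_{\mathbf d}^{-1}\circ\sigma\iota].$$

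**Corollary 3.1.3.** *A class in $\operatorname{MC}(C)/\text{gauge}$ comes from a schober with datum $\mathbf d$ if and only if it is fixed by $\sigma$.*

*Proof:* The class is fixed exactly when some equivalence $\nu:\mathsf M\simeq\sigma\mathsf M$ induces $\nu_{\mathbf d}$ through $\iota$. By Lemma 1.2.1, this means that $(\mathsf M,\iota)$ extends to a localized schober $(\mathsf M,\mathsf P)$ with $\lambda\operatorname{gr}(\mathsf M,\mathsf P)\simeq\mathbf d$. Every such pair comes from a schober, namely the one with full monad $\mathsf M\oplus\mathsf P$. ∎

### 3.2. The complexes of polygons

**A. Intertwiners.** Let $Q$ be a polygon of winding number $k$. Group its edges according to the intervals $(r\pi,(r+1)\pi)$ containing their arguments. This writes $Q$ as a loop
$$\gamma_1,\ \delta_1^{-1},\ \dots,\ \gamma_k,\ \delta_k^{-1},$$
where the paths $\gamma_r$ turn strictly left and the paths $\delta_r$ are convex. Any of them may have no edges.

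Let $E(\gamma)\subset\mathsf E$ be the subcomplex formed by all subdivisions of $\gamma$ at points of $A$. In linearly general position, $E(\gamma)=M(\gamma)[n]$ for a path with $n$ edges. Define
$$\mathbb I(Q)=\operatorname{Hom}\Bigl(E(\gamma_1)\,P(\delta_1)[1]\,E(\gamma_2)\cdots P(\delta_{k-1})[1]\,E(\gamma_k),\ M(\delta_k)\Bigr)[1].\tag{3.2.1}$$
For $k=1$ and $A$ in general position, this is the summand [KSS, (5.4.8)] with its orientation line trivialized.

**Proposition 3.2.2.** *Restriction of cochains to $\mathsf E$ is a quasi-isomorphism $\pi:C\to\mathfrak g_1$. The differential on $\mathfrak g_1$ is the sum of the differentials of the $\mathbb I(Q)$.*

*Proof:* The Hochschild differential consists of the differential of the Hom-complex and two end terms. The end terms increase the height $j-i$ of the input word. Filtering by height and using Lemma 2.1.2, we see that restriction is a quasi-isomorphism in each positive weight.

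By (2.1.1), $\operatorname{Hom}(E(\gamma),M(\delta))$ has positive weight exactly when $\gamma$ and $\delta$ are not both straight. This means that they bound a polygon with nonempty interior.

It remains to see that the end terms vanish on such a summand. Let $e$ be an edge ending at the bottom vertex. Let $\gamma'$ and $\delta'$ be the first edges of $\gamma$ and $\delta$, so that $\arg\gamma'<\arg\delta'$. If $e\gamma$ is concave, then $\arg e\le\arg\gamma'<\arg\delta'$. Hence $e\delta$ turns left, and the product in $\mathsf R$ is zero. The top vertex is treated in the same way. ∎

Let $\widehat C_k\subset\widehat C$ be the part of first weight $k-1$.

**Proposition 3.2.3.** *For each $k\ge1$, there are a differential $d$ on $\mathfrak g_k$ and a quasi-isomorphism $\varrho:\mathfrak g_k\to\mathfrak g_k$, both preserving weights, with*
$$\widehat C_k\simeq\operatorname{Cone}(1-\varrho:\mathfrak g_k\to\mathfrak g_k)[-1].$$
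*For $k=1$, $d$ is the differential of Proposition 3.2.2.*

*Proof:* For $k=1$, all complexes below are restricted to positive weights. A cochain in $\widehat C_k$ has two components. One has $k-1$ inputs from $\mathsf P_0$ and output in $\mathsf R$. The other has $k$ inputs from $\mathsf P_0$ and output in $\mathsf P_0$. The latter cochains form a subcomplex $G'_k$, with quotient $G_k$. These are the bar models of
$$G_k=\operatorname{RHom}_{\mathsf R\text{-}\mathsf R}\bigl(\mathsf P_0[1]^{\otimes(k-1)},\mathsf R\bigr)[1],\qquad G'_k=\operatorname{RHom}_{\mathsf R\text{-}\mathsf R}\bigl(\mathsf P_0[1]^{\otimes k},\mathsf P_0\bigr)[1],$$
where tensor powers are derived and taken over $\mathsf R$.

The connecting map $G_k\to G'_k[1]$ consists of the two end terms with an outer letter in $\mathsf P_0$. Absorbing signs, write it as $r-l$, with $r(f)=\pm f\otimes1_{\mathsf P_0}$ and $l(f)=\pm1_{\mathsf P_0}\otimes f$.

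By adjunction, $r$ is induced by the map from $\mathsf R$ to the endomorphisms of $\mathsf P_0$ as a right module. This is the equivalence $\nu$ of Lemma 1.2.1, so $r$ is a quasi-isomorphism. Definition 1.1.1 is symmetric in left and right, so $l$ is one too.

It remains to identify $G_k$ with $\mathfrak g_k$, since we can then take $\varrho$ to represent $r^{-1}l$. Filter $G_k$ by the total height of the $k$ factors $\operatorname{Bar}\mathsf R$ in its input. This filtration is finite. The end terms and the terms involving the action on $\mathsf P_0$ increase the height. So the associated graded has only the tensor and Hom differentials.

There we replace each $\operatorname{Bar}\mathsf R$ by $\mathsf E$ and each $\mathsf P_0$ by $\bigoplus P(\delta)$. These homotopy equivalences give $\bigoplus_Q\mathbb I(Q)$. The homological perturbation lemma supplies $d$ and a homotopy equivalence $G_k\simeq(\mathfrak g_k,d)$. For $k=1$ we use Proposition 3.2.2. ∎

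**B. Proof of Theorem 0.1.** Over a field, the quasi-isomorphisms just constructed are homotopy equivalences in each weight. Homotopy transfer gives weight-preserving $L_\infty$-structures on $\mathfrak g$ and $\widehat{\mathfrak g}$. It also gives $L_\infty$-quasi-isomorphisms in both directions to $C$ and $\widehat C$. The weights of $\mathfrak g$ and $C$ are positive and finite in number. Hence $\mathfrak g$ is nilpotent and $\eta$ has finite order.

A cochain of weight $(k-1,a)$ has at most $k$ inputs from $\mathsf P_0$ and at most $(k+1)N$ other inputs. Thus $|a|=O(k)$. For a large integer $\Lambda$, the total weight $\Lambda(k-1)+a$ is positive and tends to infinity with $k$. It defines complete filtrations on $\widehat C$ and $\widehat{\mathfrak g}$.

By [DR], a filtered $L_\infty$-morphism of complete algebras that is a quasi-isomorphism on every filtration step induces a bijection on gauge classes of Maurer–Cartan elements. Parts (b), (c) and (d) now follow from Proposition 3.2.3, Theorem 3.1.2 and Corollary 3.1.3. The morphism in (d) is the composite $\widehat{\mathfrak g}\to\widehat C\to C\to\mathfrak g$.

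Finally, suppose the morphism $\eta'$ of [KSS, Theorem 5.4.9] is defined. It is given by pasting polygons, so it takes values in $C$. Consider a matrix element of $\eta'_1$ on a polygon with sides $\gamma,\delta$. Its input runs along $h\gamma h'$ and its output along the convex path $h\delta h'$, where $h,h'$ are the handles of [KSS, §5.4].

The comparison of angles in Proposition 3.2.2 shows that the input lies in $\mathsf E$ only if both handles are trivial. The corresponding subdivision consists of the polygon and the triangles joining the edges of $\gamma$ to the point at infinity. It is coarse, since a lifting that vanishes on the polygon is determined by its value at infinity. It contributes $\pm\mathrm{Id}$.

So $\pi\eta'_1$ is $\pm\mathrm{Id}$ on each summand. The composite of $\eta'$ with the transferred morphism $C\to\mathfrak g$ thus has invertible linear part, and is an $L_\infty$-isomorphism. This proves (a). ∎

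### 3.3. Two examples

**Example 3.3.1 (Nontrivial monodromy).** Let $N=3$, with $w_2$ to the right of $[w_1,w_3]$. Take $\Phi_i=\operatorname{Perf}\mathbf k$, $\tau_i=\mathbf kt_i$ and $M_{ij}=\mathbf km_{ij}$, with generators in degree $0$. Six nonzero scalars define a rectilinear datum by $m_{ij}m_{ji}=K_{ij}t_i$.

Here $\mathfrak g=\mathbf k[-1]$. Its Maurer–Cartan classes are the scalars $b$, which give the products $m_{12}m_{23}=b\,m_{13}$. If $b$ comes from a schober, then in its bimodule $m_{23}m_{31}=x\,m_{21}$ and $m_{31}m_{12}=y\,m_{32}$ for some scalars $x,y$. Associativity of the three cyclic triple products gives
$$bK_{13}=xK_{12},\qquad xK_{21}=yK_{23},\qquad yK_{32}=bK_{31}.$$
Hence $b\,(K_{13}K_{32}K_{21}-K_{12}K_{23}K_{31})=0$. For general $K_{ij}$, only the zero class comes from a schober with this datum.

**Example 3.3.2 (Unbounded winding).** Let $N=1$, so that $\mathfrak g=0$. Take $\Phi=\operatorname{Perf}\mathbf k[z]$ with $\deg z=2$, and $\tau=[-1]$. Then $\widehat{\mathsf R}$ is represented by $\mathbf k[z]\oplus\mathbf k[z]x$, with $\deg x=1$ and $x^2=0$.

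For $n\ge3$, add the strictly unital $\mathbf k[z]$-linear operation $m_n(x,\dots,x)=z$. By Proposition 1.1.2, the resulting $A_\infty$-algebra defines a minimal schober. It differs from the one given by $\beta=0$, because the $n$-fold Massey product of $x$ is $\pm z$ rather than $0$.

In the proof of Proposition 3.1.1 we may nevertheless take $\beta=0$ on all words with fewer than $n$ letters. So this schober is represented by an element supported in winding numbers $\ge n$. No truncation of $\widehat{\mathfrak g}$ by winding number classifies all minimal schobers.

## Appendix A. Conventions on filtered monads

**1. Models.** An equivalence between two kinds of data means an equivalence of their $\infty$-groupoids. A dg-monad is a dg-category under $\bigsqcup\Phi_i$ with the same objects. We use the standard rectification theorem: such objects and their dg-bimodules, localized at quasi-isomorphisms, present the corresponding $\infty$-categories of algebras and bimodules. The same holds over filtered and graded complexes [PS]. Module actions are maps to endomorphism algebras, as in [Lu, §4.7.1].

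**2. Filtrations.** Filtrations are decreasing, and weights add under products. The object $X\langle a\rangle$ has $F^b=X$ for $b\le a$ and $F^b=0$ otherwise. Thus
$$\operatorname{Map}(X\langle a\rangle,Y)=\operatorname{Map}(X,F^aY).$$
Up to equivalence, all our filtered objects are finite iterated extensions of objects $X\langle a\rangle$, and all graded objects have finitely many weights. The functors $u$ and $\operatorname{gr}$ are exact and monoidal, and $\operatorname{gr}$ detects equivalences.

A lexicographic $\mathbb Z^2$-filtration gives a filtration by the first coordinate and a filtration on each of its graded pieces. This monoidal functor is an equivalence. Indeed, both sides are generated under extensions by the objects $X\langle a\rangle$. On both sides, maps $X\langle a\rangle\to Y\langle b\rangle$ are maps $X\to Y$ if $a\le b$, and are zero otherwise.

**3. Cells.** The following applies to plain, filtered and graded monads. Attaching cells $E$ means forming a pushout along $\operatorname{Free}(E[-1])\to1$.

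**Lemma A.1.** *A map $f:\mathsf G\to\mathsf H$ of unitriangular monads is a composite of attachments of cells $E_1,\dots,E_{N-1}$, where $E_d$ is the part of $\operatorname{Cone}V(f)$ with $j-i=d$. If $f$ is an equivalence for $j-i<d$, then $E_d$ is also the corresponding part of $\operatorname{Cone}f$.*

*Proof:* In a semi-free model, attaching cells freely adjoins generators. If these have $j-i=d$, then every longer word containing one has $j-i>d$. So the attachment preserves the lower diagonals and replaces the $d$th diagonal by the cone of the attaching map.

Start with $\mathsf G^0=\mathsf G$. At step $d$, attach the $d$th diagonal $E_d$ of $\operatorname{Cone}(\mathsf G^{d-1}\to\mathsf H)$. The resulting map $\mathsf G^d\to\mathsf H$ is an equivalence for $j-i\le d$. The indecomposables of a semi-free model are its generators, which identifies the $E_d$ as stated. ∎
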